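\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\fB}{\mathsf{B}}
\newcommand{\fC}{\mathsf{C}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

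\begin{document}

\title[Spectral Curves and Fock--Goncharov Charts]{Spectral Curves and Fock--Goncharov Charts\\\vspace{0.4cm}{\footnotesize -- WKB spectral networks in every rank --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First, we construct in every rank $K$ spectral curves over the plane whose WKB spectral networks have the Fock--Goncharov triple ratios as their spectral coordinates. Gaiotto, Moore and Neitzke found such curves for $K\leq 9$ and left a general construction open. Our curves can be taken arbitrarily close to the level $K$ lift of the Airy curve.

Second, we realize Fock--Goncharov charts of punctured surfaces in the same way, again in every rank. The result covers all ideal triangulations of punctured spheres, and all ideal triangulations without a separating edge of a surface of any genus with at least three punctures.
\end{abstract}

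\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article constructs, in every rank, meromorphic spectral curves whose WKB spectral networks produce the Fock--Goncharov coordinates. The geometric part consists of two explicit plane curves, obtained by smoothing lines tangent to a parabola, and of a real function on each whose differences increase along all WKB trajectories. The algebraic part reads the spectral coordinates from the flags which this function determines. The network itself never has to be drawn.

\subsection{Scientific context}
A $K$-sheeted spectral curve $\Sigma\subset T^*C$ determines a collection of trajectories on $C$, its WKB spectral network. The network turns rank one local systems on $\Sigma$ into rank $K$ local systems on $C$, and the holonomies on $\Sigma$ are called spectral coordinates \cite{GMN13}. For $K=2$ these are generically the Fock--Goncharov coordinates \cite{FG} of an ideal triangulation \cite{GMNWKB,HN}. For $K\geq3$, trajectories that cross give birth to new ones \cite{BNR}, and it is hard to determine the network of a given curve.

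D.~Gaiotto, G.~Moore and A.~Neitzke showed that certain topological networks, which they call minimal, give the Fock--Goncharov coordinates in every rank \cite{Snakes}. Applications to BPS spectra require networks that come from actual spectral curves. They found suitable curves for $K\leq5$ near the lift of the Airy curve, and for $K\leq 9$ after changing the leading coefficients. They posed a systematic construction as an open problem \cite[Section 4.2]{Snakes}.

Later comparisons with the Fock--Goncharov charts in all ranks take the cover as a topological or Lagrangian datum \cite{GK,CZ,CL,KKRTT}. For holomorphic curves there are existence theorems for networks \cite{Kuw,CN}, detailed studies for $K=3$ \cite{KT1,KT2}, and the networks attached to Stokes matrices in \cite{ANXZ}. To our knowledge, the range $K\leq9$ had not been extended.

\subsection{Main results}
Fix $K\geq2$ and set $a_i:=i-\frac{K+1}2$ for $1\leq i\leq K$. The \emph{lift} of a quadratic differential $\phi$ is the spectral curve $\prod_i(\la-a_i\sqrt\phi)=0$. We work in two settings. Each has a space $\cH$ of curves $\la^K+\sum_{k=2}^Kq_k\la^{K-k}=0$.
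\begin{itemize}
\item[(P)] $C=\C$ and $\phi=z\,dz^2$. The equations in $\cH$ differ from the lift by linear combinations of the terms $z^vdz^k\la^{K-k}$ with $2v<k$.
\item[(S)] $C=\overline C\setminus D$ has genus $g$ and $n\geq3$ punctures, and $q_k\in H^0(\overline C,\Omega(D)^{\otimes k})$.
\end{itemize}
Genericity of a curve is specified in Definition \ref{def:generic}. We write $\bT(\Sigma)$ for the torus of rank one local systems on $\Sigma$ with monodromy $-1$ around the ramification points.

\medskip
\noindent{\bf First}, we treat setting (P), which is that of \cite[Section 4]{Snakes}.

\begin{thm}\label{thm:plane}
For every $K\geq 2$, each neighbourhood of the lift of $z\,dz^2$ in $\cH$ contains a non-empty open set $\cU$, in which generic curves are dense, with the following property. For every generic $\Sigma\in\cU$ the WKB network is locally finite, and its non-abelianization map is an isomorphism from $\bT(\Sigma)$ onto the space of generic triples of flags in $\C^K$ modulo $\mathrm{PGL}_K$. The Fock--Goncharov triple ratios are, up to sign, the holonomies along a basis of $H_1(\Sigma;\Z)$.
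\end{thm}

\noindent{\bf Second}, we treat punctured surfaces. Call an ideal triangulation \emph{paired} if its triangles can be grouped into pairs sharing an edge. By Petersen's theorem this holds whenever no edge separates the surface. Every surface in (S) has a paired triangulation, since it can be cut into an ideal polygon with an even number of sides.

\begin{thm}\label{thm:surface}
Let $\cT$ be an ideal triangulation of a surface of genus $g$ with $n\geq3$ punctures. Suppose that $g=0$ or that $\cT$ is paired. Then there are a complex structure and a quadratic differential $\phi$ for which the following holds for every $K\geq2$.

Each neighbourhood of the lift of $\phi$ in $\cH$ contains a non-empty open set $\cU$ in which generic curves are dense. For every generic $\Sigma\in\cU$ the WKB network is locally finite, and its non-abelianization map induces an isomorphism
$$\bT(\Sigma)/H^1(C;\C^\times)\longrightarrow\cX_\cT$$
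onto the Fock--Goncharov chart of $\cT$ for $\mathrm{PGL}_K$. The Fock--Goncharov coordinates are, up to sign, the holonomies along a basis of $\ker(H_1(\Sigma;\Z)\to H_1(C;\Z))$.
\end{thm}

\begin{remark}
Theorem \ref{thm:plane} solves the problem of \cite{Snakes} at the level of non-abelianization maps. We do not exhibit a sequence of moves from our networks to the minimal diagrams. The set $\cU$ is open in all of $\cH$, so the residues in (S) and the subleading terms at infinity in (P) move away from their values at the lift. Theorem \ref{thm:surface} makes no claim for $n\leq2$, nor for unpaired triangulations in positive genus.
\end{remark}

The proofs use a \emph{height function} on $\Sigma$, which orders the sheets and hence defines flags. Its graph plays the role of the front of a Legendrian weave \cite{CZ}. Comparing flags along slices of a weave is the method by which holonomies are identified with minors in \cite[Section 6]{CL}, and networks are related to weaves in \cite{CN}. The combinatorics of Section \ref{sec:comparison} is that of chamber sets of a wiring diagram \cite{BFZ}. Curves with avoided crossings are familiar from the Landau--Zener problem, see e.g.~\cite{AKT}. The new steps are the choice of gaps for which a height function exists (Section \ref{sec:models}) and the placement of these models on $C$ (Section \ref{sec:global}).

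\section{Spectral Networks and Height Functions}\label{sec:prelim}

\subsection{WKB networks}
Let $\pi:\Sigma\to C$ be a spectral curve with simple ramification. For distinct local sheets $p,q$, let $v_{pq}$ be the vector field with $(\la_p-\la_q)(v_{pq})=1$. If $\la=\ell\,dz$, then $v_{pq}$ is a positive multiple of $\overline{\ell_p-\ell_q}$. Its integral curves are the trajectories of \emph{type} $(p,q)$.

\begin{definition}[\cite{GMN13}]
The \emph{walls} of the WKB network of $\Sigma$ are defined recursively. The primary walls are the three trajectories which leave each branch point and whose sheets collide there. If walls of types $(p,q)$ and $(q,p')$, with $p\neq p'$, pass through one point, then the trajectory of type $(p,p')$ starting at that point is a wall, and the first two are its \emph{parents}.
\end{definition}

A point of a wall carries a \emph{tree}, formed by the wall up to that point and the trees of its parents. Lifting each edge to its two sheets gives a path $\mathfrak s$ in $\Sigma$ from $q$ to $p$, the \emph{soliton}. The total flow time of the tree is the \emph{mass} $\int_{\mathfrak s}\la>0$.

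\begin{definition}\label{def:generic}
The curve $\Sigma$ is \emph{generic} if its discriminant has simple zeros in $C$ and:
\begin{itemize}
\item[(G1)] no path in $\Sigma$ which is closed, or whose ends lie over one branch point, has $\int\la\in\R_{>0}$;
\item[(G2)] walls whose types differ as unordered pairs have no arc in common.
\end{itemize}
Its network is \emph{proper} if each compact set meets finitely many walls and the mass tends to infinity at the ends of $C$.
\end{definition}

\noindent By (G1), no wall runs into a branch point and no walls of opposite types meet.

\subsection{Non-abelianization and Fock--Goncharov charts}\label{ssec:nab}
Let $\cL\in\bT(\Sigma)$. Transport along a soliton gives a map $X_{\mathfrak s}:\cL_q\to\cL_p$, up to a sign which we fix arbitrarily for each wall. Cut $\pi_*\cL$ along each wall and reglue by $1+\mu X_{\mathfrak s}$, where $\mu\in\Z$ is a multiplicity. For a generic curve with proper network, the multiplicities can be chosen so that the result extends to a local system $E(\cL)$ on $C$, and this determines the gluing matrices. This is the \emph{non-abelianization} of \cite{GMN13}, in the sign convention of \cite{HN}; see Lemma \ref{lem:nab}. The opposite convention for the direction of $X_{\mathfrak s}$ amounts to replacing $\la$ by $-\la$.

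A total order $\succ$ on the sheets defines a flag in $\pi_*\cL$, whose $m$-dimensional subspace is spanned by the $m$ greatest sheets. Call a type $(p,q)$ \emph{positive} if $p\succ q$. In a region where all walls are positive, this flag is flat in $E(\cL)$ and its graded pieces are the sheets of $\cL$. For our curves this happens near each puncture in (S), and along three rays to infinity in (P), the positive types being those that flow towards the end. These flags are the \emph{framing} of $E(\cL)$.

A triple of flags in $\C^K$ is \emph{generic} if
\begin{equation}\label{eq:generic}
\fA^{d_1}\oplus\fB^{d_2}\oplus\fC^{d_3}=\C^K\qquad\text{whenever }d_1+d_2+d_3=K.
\end{equation}
The chart $\cX_\cT$ consists of the framed $\mathrm{PGL}_K$-local systems whose flags are generic on each triangle of $\cT$. In (P) we let $\cT$ be a single triangle. We use the following from \cite[Section 9]{FG}: the Fock--Goncharov coordinates are, up to sign, Laurent monomials in the determinants expressing \eqref{eq:generic}, and they identify $\cX_\cT$ with a torus. Its dimension is $\binom{K-1}2$ in (P) and $(K^2-1)(2g-2+n)$ in (S).

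\subsection{Height functions}
Let $N\subset\C$ be a closed rectangle. Let $\Sigma$ be a smooth spectral curve over a neighbourhood of $N$, with simple ramification and no branch point on $\partial N$. Near a ramification point, write the primitive of $\la$ vanishing there as $B+Z$, where $B$ is a function of $z$ and $Z$ is odd under exchange of the two sheets.

\begin{definition}
A \emph{height function} is a continuous $F:\pi^{-1}(N)\to\R$, of class $C^1$ away from the ramification points, such that:
\begin{itemize}
\item[(H1)] $v_{pq}(F_p-F_q)\geq c$ for all $p\neq q$ and a constant $c>0$;
\item[(H2)] near each ramification point $F=k(z)+\re(\zeta Z)$, with $k$ of class $C^1$ and $\re\zeta>0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:stable}
Suppose that $\Sigma$ has a height function $F$, and fix small discs around its branch points. Every curve whose coefficients are sufficiently close to those of $\Sigma$ near $N$ has a height function which agrees with $F$, sheet by sheet, outside these discs.
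\end{lemma}
\begin{proof}
Simple ramification points persist. Let $\widetilde Z$ be the new odd primitive, and replace $Z$ in (H2) by $\chi\widetilde Z+(1-\chi)Z$, for a fixed cut-off function $\chi$ equal to $1$ near the branch point. Where $\chi=1$, the colliding pair has rate $\re\zeta$ in (H1). In all other cases $v_{pq}$ and the covectors $dF_p,dF_q$ on $N$ change by a uniformly small amount.
\end{proof}

If the tree of a point on a wall of type $(p,q)$ lies in $N$, then summing (H1) over its edges gives
\begin{equation}\label{eq:mass}
F_p-F_q\geq c\cdot\text{mass}>0 .
\end{equation}
So these walls are positive for the order by height, and their masses are bounded. The next statement is deduced from this in Appendix \ref{app}.

\begin{prop}\label{prop:finite}
If a generic curve has a height function over $N$, then only finitely many walls have a point whose tree lies in $N$.
\end{prop}

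\subsection{Flags along monotone paths}
Consider a path in $C$ avoiding the branch points, with a total order $\succ_s$ on the sheets at each time $s\in[0,1]$. We call it \emph{monotone} if each pair of sheets changes order at most once, and the walls met at time $s$ are positive for $\succ_s$.

\begin{lemma}\label{lem:monotone}
Let $\fG_0,\fG_1$ be the flags at the ends of a monotone path, compared by parallel transport in $E(\cL)$.
\begin{enumerate}
\item $\dim(\fG_0^i\cap\fG_1^j)$ is the number of sheets that are among the first $i$ for $\succ_0$ and among the first $j$ for $\succ_1$.
\item The transport of $\cL$ along each lift of the path, viewed as a map between graded pieces, depends only on $E(\cL)$, $\fG_0$ and $\fG_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a flat section $e_p$ of $\cL$ along each lift, and let $U_s$ be the unipotent group of $\succ_s$ in this basis. The transport of $E(\cL)$ is a time-ordered product of elements of the groups $U_s$. If $s\leq s'$, a pair that is positive for $\succ_s$ and negative for $\succ_0$ is positive for $\succ_{s'}$. Hence $U_s\subset U_{s'}U_0$, and by induction the transport equals $u_1u_0$ with $u_1\in U_1$, $u_0\in U_0$. The basis $u_0^{-1}e_p$ is adapted to $\fG_0$, and it is transported to the basis $u_1e_p$, which is adapted to $\fG_1$. This proves (1). Any basis adapted to both flags induces the same isomorphisms between their graded pieces, and this one sends $e_p$ to $e_p$. This proves (2).
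\end{proof}

\section{The Two Local Models}\label{sec:models}

The models are indexed by $e\in\{1,2\}$. The case $e=1$ is a quadrilateral and the case $e=2$ is a triangle. Constants are chosen in the following order. First come small $r$, smaller $h$ and large $\varrho$, which depend only on $K$; the last of these is used in Section \ref{sec:global}. Then comes small $\eps$, and then small $\delta$.

\subsection{Lines tangent to a parabola}
Write $z=x+iy=w^e$ and $\eta:=\im\int_0^zw\,dz$. For $e=2$ we take $\im w>0$ off the positive real axis, unless stated otherwise. Let $b_i:=b-a_i^2/2$, with $b$ chosen so that $\sum b_i=0$, and set
$$\ell_i:=a_iw+b_i=b+\frac{w^2}2-\frac{(w-a_i)^2}2,\qquad P_0(\ell,z):=\prod_{i=1}^K(\ell-\ell_i).$$
The product is even in $w$, so $P_0$ is a polynomial in both cases. For real $w$, the larger values $\ell_i$ belong to the $a_i$ closer to $w$.

For $e=1$ the curve $P_0=0$ consists of $K$ lines. For $e=2$ it consists of the parabolas $(\ell-b_j)^2=a_j^2z$ with $a_j>0$, and of the line $\ell=b$ if $K$ is odd. Its singular points are nodes $\nu$, where $\ell_i=\ell_j$ at $w=(a_i+a_j)/2\in\frac12\Z$. For $e=2$ only the values $w>0$ count. Nodes over the same point $x_\nu$ involve disjoint pairs of sheets.

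Put $w_+:=\frac K2+\frac14$ and $W:=(\frac14+\frac12\Z)\cap[-w_+,w_+]$. The \emph{block} is
$$N:=[x_-,x_+]\times[-h,h],\qquad x_+:=w_+^e,\qquad x_-:=\begin{cases}-w_+,&e=1,\\-r,&e=2.\end{cases}$$
Let $\Gamma_N\subset N$ be the graph formed by the following pieces.
\begin{itemize}
\item[-] The \emph{struts} are the vertical segments $x=w^e$, for $w\in W$.
\item[-] The \emph{spine} is the real segment from the leftmost strut to $x_+$.
\item[-] For $e=1$ there are two \emph{rims}, the top and bottom sides of $N$. For $e=2$ there is one rim, formed by the bottom, left and top sides.
\end{itemize}
Along a rim, the ends of the struts are labelled in order by the elements of $W$, each label being the approximate value of $w$ there. For $e=2$ the lower ends have negative labels.

\subsection{Smoothing the nodes}
Give $\ell$ weight $1$ and $z$ weight $e$.

\begin{lemma}\label{lem:interp}
Any real values at the nodes are attained by a real polynomial $R(\ell,z)$ of weight at most $K-1-e$.
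\end{lemma}
\begin{proof}
For $e=1$, the polynomial $\prod_{k\neq i,j}(\ell-\ell_k)$ is non-zero at exactly one node. For $e=2$, multiply the prescribed values by $w$ and extend them to an odd function on the nodes of the line arrangement. Interpolate by the first case, take the odd part in $w$, and divide by $w$.
\end{proof}

Set $x_0:=x_--1$ if $e=1$, and $x_0:=0$ if $e=2$. Over $[x_0,x_+]$, sort the roots of $P_0$ in decreasing order and let $I_m^0(x)$ be the integral from $x_0$ to $x$ of the $m$-th one. Then $I^0_1>\dots>I^0_K$ for $x>x_0$. For a node $\nu$ between the levels $m$ and $m+1$, define
$$\gamma_\nu:=I_m^0(x_\nu)-I^0_{m+1}(x_\nu)>0.$$

The model is the curve $P_\eps:=P_0+\eps R=0$ with $\la=\ell\,dz$, where $R$ is chosen as follows. Write $P_0=(\ell-\ell_i)(\ell-\ell_j)V$ near $\nu$. The squared difference of the two nearby roots of $P_\eps$ is real analytic and equals
$$(\ell_i-\ell_j)^2-4\eps R(\nu)/V(\nu)+O(\eps|z-x_\nu|+\eps^2).$$
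If $R(\nu)/V(\nu)<0$, this factors as $u(z)^2((z-x'_\nu)^2+y_\nu^2)$, with $u>0$ on the real axis. Here $x_\nu'\to x_\nu$, and $y_\nu^2/\eps$ tends to a positive limit proportional to $|R(\nu)|$. Thus the node becomes two branch points $x'_\nu\pm iy_\nu$, and the roots stay real and distinct on the real axis. Denote the sorted roots by $\mu_1>\dots>\mu_K$. By Lemma \ref{lem:interp} we can choose $R$ such that, at every node,
\begin{equation}\label{eq:gap}
\int_{x'_\nu}^{x'_\nu+iy_\nu}(\mu_m-\mu_{m+1})\,dz=\frac{i\pi}4u(x'_\nu)\,y_\nu^2\,(1+o(1))=i\eps(\gamma_\nu+o(1)).
\end{equation}
Here and below $o(1)$ refers to $\eps\to0$.

For $e=2$, the vertex of each parabola persists as a real branch point $x_j=O(\eps)$. In both cases the curve is smooth and connected over $N$. It has $2\binom K2$ ramification points there for $e=1$, and $\binom K2$ for $e=2$.

\subsection{The height function}

\begin{prop}\label{prop:model}
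For all small $\eps$, the model has a height function over $N$ such that:
\begin{enumerate}
\item along the spine, the order by height is the order by the value of $\ell$;
\item along each half of each strut, every difference $F_p-F_q$ has exactly one zero, where it changes sign;
\item the same holds along each rim.
\end{enumerate}
In particular, at the point of a rim labelled $w\in W$,
\begin{equation}\label{eq:order}
F_i>F_j\iff|w-a_i|>|w-a_j|.
\end{equation}
\end{prop}

\begin{proof}
Put $\kappa:=1/\eps$. Let $\psi$ be a smooth odd non-decreasing function with $\psi(s)=0$ for $|s|\leq\delta/2$, $\psi(s)=\sgn s$ for $|s|\geq\delta$, and $\psi'\leq4/\delta$. We call $v_{pq}(F_p-F_q)$ the \emph{rate}.

\smallskip
\emph{Part 1. Construction near the nodes.} We work on all of $N$ if $e=1$, and on $N\cap\{x\geq r\}$ if $e=2$. Cut along the vertical slits which join each branch point to the nearer horizontal side. The $\mu_m$ extend holomorphically to the complement. Let $I_m$ be the primitive of $\mu_m\,dz$ that vanishes at $x_0$, or at $x_j$ for a sheet of the $j$-th parabola. It is real on the real axis and tends to $I_m^0$ there. Define
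\begin{equation}\label{eq:F}
F_m:=\re I_m-\kappa\,\psi(y)\im I_m+c_m(x).
\end{equation}
By \eqref{eq:gap}, at the branch point $x'_\nu+iy_\nu$ we have
$$F_m-F_{m+1}=\gamma_\nu-\kappa\eps\gamma_\nu+o(1)+c_m-c_{m+1}=o(1)+c_m-c_{m+1}.$$
Nodes over one point involve disjoint pairs. So all these differences can be made to vanish by functions $c_m$ which are $o(1)$ in $C^1$, are constant on a fixed neighbourhood of each $x_\nu$, and vanish for $x\leq2r$ if $e=2$.

Take $\delta<\min y_\nu$. Near an upper slit, $F_m$ and $F_{m+1}$ are primitives of $\re((1+i\kappa)\la)$ which agree at the ramification point. Hence they glue across the slit and satisfy (H2). The lower slits follow from $F_m(\bar z)=F_m(z)$.

Since $(\la_p-\la_q)(v_{pq})=1$, the rate is
$$1-\kappa\,\psi'(y)\,dy(v_{pq})\im(I_p-I_q)+(c_p'-c_q')\,dx(v_{pq}).$$
The last term is $o(1)$. On the support of $\psi'$, both $dy(v_{pq})$ and $\im(I_p-I_q)$ are $O(\delta)$, with constants depending on $\eps$. So the middle term is $O(\delta)$ and (H1) holds.

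\smallskip
\emph{Part 2. Construction near the vertices, for $e=2$.} Over $N\cap\{x\leq2r\}$ there is one component for each $a_j\geq0$. On it, the primitive of $\la$ is $B_j\pm Z_j$, where
$$B_j'=b_j+O(\eps),\qquad Z_j=\tfrac23a_j(z-x_j)^{3/2}(1+O(\eps)),\qquad|\arg Z_j|\leq 3\pi/2.$$
For $a_j=0$ we have $Z_j=0$. Let $\theta_j:=\psi(\im Z_j)$ where $|\arg Z_j|\leq\pi$, and $\theta_j:=0$ elsewhere. Modify $\theta_j$ by a cut-off in $x$ over $[\sqrt\eps,2\sqrt\eps]$, so that it equals $\psi(y)$ for $x\geq2\sqrt\eps$. Choose $\sigma(x)$ with $0\leq\sigma'\leq1$, with $\sigma'=1$ for $x\leq2\sqrt\eps$, and with $\sigma=0$ for $x\geq3\sqrt\eps$. Define
$$F:=\re B_j-\kappa\,\psi(y)\im B_j+\kappa\, b_j\sigma(x)\pm f_j,\qquad f_j:=\re Z_j-\kappa\,\theta_j\im Z_j.$$
This agrees with \eqref{eq:F} for $x\geq r$. It satisfies (H2) because $\theta_j$ vanishes near $x_j$.

For sheets on different components $j,j'$ we have
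\begin{equation}\label{eq:mixed}
(b_j-b_{j'})\,v_{pq}=1+O(\sqrt r).
\end{equation}
So the term with $\sigma$ never lowers the rate. There are three cases.
\begin{itemize}
\item[-] Let $x\geq\sqrt\eps$. Both $\theta_j$ and $\psi(y)$ equal $\sgn y$ outside a strip $|y|=O(\delta)$. In the strip, $\psi\im B_j$ and $\theta_j\im Z_j$ have $x$-derivatives $O(\delta)$ and $y$-derivatives $O(1)$, while $dy(v_{pq})=O(\delta)$. The rate is at least $1-O(\delta)$.
\item[-] Let $x\leq\sqrt\eps$, with both sheets on one component. Then $\im Z_j$ and $\theta_j$ are constant along trajectories, and the rate is $1$.
\item[-] Let $x\leq\sqrt\eps$, with the sheets on different components. The term with $\sigma$ contributes $\kappa(1+O(\sqrt r))$. The function $\psi\im B_j$ has $x$-derivative $O(h)$ and $y$-derivative $O(1)$, and $\theta_j\im Z_j$ has gradient $O(\sqrt r)$. These constants depend only on $K$. By \eqref{eq:mixed} the rate is $1+\kappa(1+O(\sqrt r))$, which exceeds $1$ for small $r$.
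\end{itemize}

\smallskip
\emph{Part 3. The orders.} On the spine $F_m\to I_m^0$, which gives (1). On the upper half of a strut, $F_m-F_{m'}$ with $m<m'$ is positive for $y\leq\delta$. For $y\geq\delta$ its derivative is
$$-\im(\mu_m-\mu_{m'})-\kappa\re(\mu_m-\mu_{m'}),$$
which is negative and of order $\kappa$. With the symmetry in $y$, this gives (2). Statements (1) and (2) imply \eqref{eq:order}.

For (3), put $s:=\eta/h$ on the top side, restricted to $x\geq r$ if $e=2$. There we have $C^1$-convergence
$$\eps(F_i-F_j)\longrightarrow-h\,(a_i-a_j)\Big(s-\frac{a_i+a_j}2\Big).$$
Moreover $ds/dx=\im w/h>0$. For $e=1$ we have $s=x$, and (3) follows.

For $e=2$ we have $s=\sqrt x+O(h)$, and the bottom side gives the same formula with $-s$ in place of $s$. So on the part $x\geq r$ of the rim, a pair has one simple zero if $a_i+a_j\neq0$ and none otherwise.

On the part $x\leq r$, put $Y:=|y|+\max(-x,0)\geq h$. Since $|\eta|=O(\sqrt r)Y$, we have $\eps F_i=-(b_i+O(\sqrt r))Y+o(1)$. Hence pairs with $a_i+a_j\neq0$ have no zero there. For the other pairs the difference is $\pm2f_j$. On the upper half of this part, $f_j<0$. Indeed, if $\arg Z_j\geq2\pi/3$ then $\re Z_j<0$ and $\theta_j\im Z_j\geq0$; otherwise $\im Z_j$ is bounded below and the term with $\kappa$ dominates. By symmetry, the continuation of $f_j$ across the negative axis is positive on the lower half. This proves (3).
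\end{proof}

\section{From Local Models to Spectral Curves}\label{sec:global}

\subsection{A quadratic differential and an aligned $1$-form}
In (S), take $e=2$ if $g=0$. Otherwise take $e=1$ and erase the common edge of each pair of triangles. This gives a decomposition into triangles or into quadrilaterals.

For each edge take a horizontal strip with one marked point on each boundary line. The four boundary half-lines correspond to the four corners adjacent to that edge. Glue the two half-lines that correspond to each corner, as in \cite{BS}. The result is a Riemann surface $C$ with a quadratic differential $\phi$. It has double poles at the punctures and one zero $o$ in each cell, and the critical leaves join $o$ to the vertices of its cell. There are $e(2g-2+n)$ zeros.

Near $o$ choose a coordinate $\xi$ with $\phi=\xi^{2/e}d\xi^2$. For $e=2$ there are three choices. For $e=1$ we require the real axis to point to the ends of the erased diagonal, which leaves the choices $\pm\xi$. Write $\beta=\beta_o(\xi)\,d\xi$ for a $1$-form $\beta$.

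\begin{lemma}\label{lem:beta}
For every $\alpha>0$ there are $\beta\in H^0(\overline C,\Omega(D))$ and choices of the coordinates such that $\beta_o(0)\neq0$ and $|\arg\beta_o(0)|<\alpha$ at every zero $o$.
\end{lemma}
\begin{proof}
Fix one coordinate at each zero. Let $Y\subset\C$ be the set of values which become real and non-negative in some permitted coordinate. It is a line for $e=1$ and a union of three rays for $e=2$. For a non-empty set $S$ of zeros, let $V_S\subset\C^S$ be the image of the evaluation map. By Serre duality, $\dim V_S=|S|-h^0(S-D)$. We claim that
\begin{equation}\label{eq:dim}
2\dim V_S>|S|.
\end{equation}
This is clear if $|S|<n$, so let $|S|\geq n$. For $e=1$ we have $\deg(S-D)\leq2g-2$, and Clifford's inequality gives $h^0(S-D)\leq\frac{|S|-n}2+1<\frac{|S|}2$. For $e=2$ we have $g=0$ and $|S|\leq2n-4$, so $h^0(S-D)=|S|-n+1<\frac{|S|}2$.

Next, $V_S\cap Y^S\neq\{0\}$. For $e=1$ this follows from \eqref{eq:dim} by linear algebra. For $e=2$, suppose it fails. Record for each coordinate its component of $\C\setminus Y$, weighted by its distance to $Y$. This gives a $\Z/3$-equivariant map from the unit sphere of $V_S$ to the join of $|S|$ copies of $\Z/3$, a complex of dimension $|S|-1$ with free action. Dold's theorem \cite{Dold} states that there is no equivariant map from a $k$-connected complex to a free complex of dimension at most $k$. This contradicts \eqref{eq:dim}.

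We now construct a form with the required property on $S$ by induction on $|S|$. Take $\beta'$ whose values form a non-zero element of $V_S\cap Y^S$. Let $\beta''$ have the required property on the proper subset of $S$ where $\beta'$ vanishes. Then $\beta'+s\beta''$ has it on $S$ for small $s>0$.
\end{proof}

In (P) we take $e=2$, let $\xi$ be the given coordinate, and put $\beta=d\xi$.

\subsection{The curves}
Write $R=\sum R_{k,v}\ell^{K-k}z^v$. The bound on the weight says that $v<v_k:=\lfloor(k-1)/e\rfloor$. For small $t>0$ put $\tau_o:=t|\beta_o(0)|$, and consider
\begin{equation}\label{eq:curve}
\prod_{i=1}^K\big(\la-a_i\sqrt\phi-t\,b_i\beta\big)+\sum_{k=2}^K\Psi_k\,\la^{K-k}=0,
\end{equation}
where the $k$-differential $\Psi_k$ satisfies, at every zero $o$,
$$\Psi_k=\Big(\eps\sum_{v<v_k}R_{k,v}\,\tau_o^{\,k-ev}\xi^v+O(\xi^{v_k})\Big)d\xi^k.$$
In (P) we take this polynomial itself. In (S) the jets can be prescribed, because $\Omega(D)^{\otimes k}$ twisted by $-v_k\sum o$ has degree $(k-ev_k)(2g-2+n)>2g-2$. Using a fixed linear right inverse of the jet map, we get $\Psi_k=O(t^{1+e})$. So \eqref{eq:curve} lies in $\cH$ and tends to the lift as $t\to0$.

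Near $o$, substitute $\xi=\tau_o^ez$ and $\la=\tau_o^{1+e}\ell\,dz$. The positive factor does not affect the trajectories. On a fixed disc in $\xi$, the equation becomes
$$\prod_i\Big(\ell-a_iw-b_i\frac{\beta_o(\xi)}{|\beta_o(0)|}\Big)+\eps R(\ell,z)+\sum_kO\big(t|w|^{k-e}\big)\,\ell^{K-k}=0.$$
Shrink this disc so that $|\beta_o|<2|\beta_o(0)|$ on it. Taking $\alpha$ small, and then $t$ small, we obtain:
\begin{itemize}
\item[(E1)] On $|z|\leq\varrho+1$ the curve is as close to the model $P_\eps=0$ as we wish.
\item[(E2)] On the part $|z|\geq\varrho$ of the disc, the sheets satisfy $|\ell-a_iw|<c_K$, for a constant $c_K$ depending only on $K$.
\item[(E3)] Outside these discs, the ratios $\la/\sqrt\phi$ are uniformly as close to the $a_i$ as we wish.
\end{itemize}
For (E2), divide the equation by $w^K$. As a polynomial in $\ell/w$, it is an $O(1/|w|)$ perturbation of one with the simple roots $a_i$. In (P) the disc is the whole plane and (E3) is void.

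These estimates persist on a small neighbourhood $\cU\subset\cH$ of \eqref{eq:curve}. Each $\Sigma\in\cU$ has one block at each zero of $\phi$, and all its branch points lie in the blocks. By Lemma \ref{lem:stable}, each block carries a height function with the properties of Proposition \ref{prop:model}.

\subsection{Confinement of the walls}
From now on $\Sigma\in\cU$ is generic. In the rescaled coordinate, on compact sets away from the nodes and vertices, its sheets are $\ell_i+o(1)$.

\begin{lemma}\label{lem:left}
Let $e=2$. No tree contained in a block reaches its left side.
\end{lemma}
\begin{proof}
Consider only such trees, and let $L:=[-r,-r/2]\times[-h,h]$. On $L$, $\im w$ is bounded below, so all trajectories have slope bounded away from zero. Each arc of a trajectory in $L$ therefore has horizontal extent at most $c_rh$, where $c_r$ is independent of $h$. For a type $(i,j)$ put $\Delta:=b_i-b_j$. This quantity is additive at births, and by \eqref{eq:mixed} it has the sign of $dx(v_{ij})$ when it is non-zero.

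No wall in $L$ has $\Delta>0$. Traced backwards, such a wall stays in $L$ until its birth. It is not primary, so it has a parent in $L$ with $\Delta>0$, and this cannot go on forever.

No three $b_i$ are equal, so it follows that no wall with $\Delta=0$ is born in $L$. These walls thus stay within $c_rh$ of the right side of $L$. Further left all walls have $\Delta<0$, and a parent spans fewer values of $b$ than its child. Hence all walls stay within $(K+1)c_rh$ of the right side of $L$. Choose $h$ so that this is less than $r/2$.
\end{proof}

Inside $|z|\leq\varrho$, attach the following \emph{zones} to each block:
$$\{y\geq h\},\qquad\{y\leq-h\},\qquad\{x\geq x_+,\ |y|\leq h\},$$
and, for $e=1$, also $\{x\leq x_-,\ |y|\leq h\}$. There is one zone for each critical ray of $w^2dz^2$. Call a type \emph{outgoing} in these zones if it moves up, down, right or left, respectively. In each zone, the outgoing types are the positive ones for the order by $a_i$ or for its reverse. For $e=2$ we use the principal branch of $w$ in the right zone.

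\begin{prop}\label{prop:confine}
Each zone continues along its critical leaf to a region which reaches an end of $C$ and carries a locally constant order of the sheets. Every wall outside the blocks lies in these regions and is positive there. The tree of every wall point in a block lies in that block. The network is proper.
\end{prop}
\begin{proof}
By Lemma \ref{lem:left}, a wall that leaves a block enters a zone with outgoing type. A child of two positive walls is positive. So by induction on trees it suffices to follow concatenations of outgoing trajectories, and to see that they stay in their regions.

\smallskip
\emph{Zones.} In the right zone the outgoing types have $a_i>a_j$, and they point into the zone along $y=\pm h$. The left zone is symmetric. In both we have $|\eta|\leq|z|$.

In the upper zone the outgoing types have $a_i<a_j$, and $dy(v_{ij})/|v_{ij}|$ is bounded below independently of $\eps$. The trajectory equation reads
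$$(a_i-a_j)\,d\eta+(b_i-b_j)\,dy=o(1)|dz|.$$
Hence $|d\eta|\leq(1+\max|b_i-b_j|)\,dy$. Walls starting on the top side of $N$ therefore satisfy $|\eta|\leq c'y$, for a constant $c'\geq\max(1,4c_K)$ that is independent of $\varrho$. On $|z|=\varrho$, with $\varphi=\arg z\in(0,\pi)$, this gives
$$\frac{|\sin(1+1/e)\varphi|}{\sin\varphi}=O(\varrho^{-1/e}).$$
For large $\varrho$, the angle $\varphi$ is thus close to the critical direction $e\pi/(e+1)$. The lower zone is symmetric. Walls in the upper and lower zones have $|y|>h$ once they have left $N$, so walls of different zones do not meet.

\smallskip
\emph{The range $|z|\geq\varrho$.} For large $\varrho$, the set $\{|z|\geq\varrho,\ |\eta|\leq c'|z|\}$ consists of disjoint thin neighbourhoods of the critical rays. The walls of each zone enter one of them. By (E2), their types satisfy $d|z|\geq|dz|/2$ and $|d\eta|\leq2c_K|dz|$ there. So they move outwards and stay in that neighbourhood.

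\smallskip
\emph{Outside the discs, in (S).} The walls leave the fixed $\xi$-disc within $O(t)$ of a critical leaf. By (E3) they follow it, in a thin neighbourhood disjoint from those of the other leaves, until they enter a small disc around a puncture. The residue of $\sqrt\phi$ there has non-zero real part. So the types flowing towards the puncture are the positive ones for a single order, and such walls never leave the disc.

\smallskip
\emph{Properness.} We have shown that no wall returns to a block. By Proposition \ref{prop:finite}, finitely many walls meet the blocks. By positivity, every other wall is assembled from at most $K-1$ of them. Now remove the discs around the punctures, or the exterior of a large disc in (P). Walls that enter the removed set do not come back, and what remains of each wall is a compact analytic arc. By (G2), two such arcs have finitely many children. After at most $K-1$ generations we obtain finitely many walls. The removed set can be taken arbitrarily small. Finally, the mass tends to infinity at the ends by (E2) and (E3).
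\end{proof}

\section{Comparison of Spectral and Fock--Goncharov Coordinates}\label{sec:comparison}

Let $\Sigma\in\cU$ be generic and $\cL\in\bT(\Sigma)$. By Proposition \ref{prop:confine}, the local system $E(\cL)$ is defined and framed. The flag of each zone is the framing flag at the end of its critical leaf.

By \eqref{eq:mass} and Proposition \ref{prop:model}, the spine, the half-struts and the rims are monotone paths for the order by height, with ties broken by the final order. The order is constant on the spine, so the spine carries a flat flag $\fB$. Let $\fG_w$ be the flag at the point of a rim labelled $w$, and put $\fA:=\fG_{-w_+}$ and $\fC:=\fG_{w_+}$. We compare these flags by transport within the block.

The order at each of these points agrees with the order of a zone that contains it. Namely, $\fB$ is the flag of the right zone. For $e=2$, the flags $\fA$ and $\fC$ are those of the lower and upper zones. For $e=1$, the flag $\fA$ is that of the left zone, and $\fC$ is that of the upper or lower zone, according to the rim. Thus the rims correspond to the triangles of $\cT$, and $(\fA,\fB,\fC)$ are the framing flags at the vertices of the triangle.

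\begin{lemma}\label{lem:triple}
For every $\cL$ the triple $(\fA,\fB,\fC)$ is generic. Every subspace of every $\fG_w$ has the form $\fA^{d_1}\oplus\fC^{d_3}$, with $d_1,d_3$ independent of $\cL$.
\end{lemma}
\begin{proof}
By \eqref{eq:order}, the subspace $\fC^{d_3}$ corresponds to the sheets $\{1,\dots,d_3\}$, and $\fA^{d_1}$ to the sheets $\{K-d_1+1,\dots,K\}$. Lemma \ref{lem:monotone}, applied to the rim, shows that $\fA$ and $\fC$ are transverse. This is \eqref{eq:generic} for $d_2=0$.

The $d_2$ lowest sheets at the label $w$ are those whose $a_i$ are closest to $w$. They form an interval $\{d_3+1,\dots,d_3+d_2\}$. Put $d_1:=K-d_2-d_3$. Lemma \ref{lem:monotone}, applied to the two parts of the rim, shows that $\fG_w^{d_1+d_3}$ contains $\fA^{d_1}$ and $\fC^{d_3}$. Therefore
$$\fG_w^{d_1+d_3}=\fA^{d_1}\oplus\fC^{d_3}.$$
The half-strut at $w$ reverses the order, so $\fG_w$ is transverse to $\fB$. This gives \eqref{eq:generic} for $(d_1,d_2,d_3)$. Every interval occurs: take $w$ at distance $1/4$ from the midpoint of its values $a_i$.
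\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:plane} and \ref{thm:surface}]
The set $\cU$ was constructed in Section \ref{sec:global}. Generic curves are dense in it by Lemma \ref{lem:dense}, and their networks are locally finite by Proposition \ref{prop:confine}. By Lemma \ref{lem:triple}, non-abelianization takes values in $\cX_\cT$. Solitons project to contractible loops, so $E(\cL\otimes\pi^*M)=E(\cL)\otimes M$ for $M\in H^1(C;\C^\times)$. We obtain a map
$$\Phi:\bT(\Sigma)/H^1(C;\C^\times)\longrightarrow\cX_\cT.$$

\emph{The map is monomial.} Choose a base point of $\bT(\Sigma)$ with holonomies $\pm1$. The determinants expressing \eqref{eq:generic} are then elements of the group ring $\Z[H_1(\Sigma;\Z)]$. The proofs of Lemmas \ref{lem:monotone} and \ref{lem:triple} hold over any field, so these elements lie in no maximal ideal. They are therefore units, that is, monomials up to sign. Hence each Fock--Goncharov coordinate is a holonomy up to sign.

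\smallskip
\emph{The map is injective.} In (P), let $\Gamma:=\Gamma_N$. In (S), let $\Gamma$ be the union of the graphs $\Gamma_N$, a small circle around each puncture, and an arc joining them along each critical leaf, inside the region of Proposition \ref{prop:confine}. All edges of $\Gamma$ are monotone paths.

Suppose $\Phi(\cL)=\Phi(\cL')$. After twisting by some $M$, there is an isomorphism $E(\cL)\cong E(\cL')$ preserving the framings. By Lemma \ref{lem:triple} it preserves the flags at all vertices of $\Gamma$. By Lemma \ref{lem:monotone}(2), the induced maps on graded pieces form an isomorphism $\cL\cong\cL'$ over $\pi^{-1}(\Gamma)$.

The branch points in one face of $\Gamma$ involve disjoint pairs of sheets. So each component of $\Sigma\setminus\pi^{-1}(\Gamma)$ is a disc with at most one ramification point, or a punctured disc with none. The isomorphism extends over all these components.

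\smallskip
\emph{The dimensions agree.} The curve $\Sigma$ is connected and has $\binom K2$ ramification points for each triangle. In (P) this gives $b_1(\Sigma)=1-K+\binom K2=\binom{K-1}2$. In (S) it gives $\chi(\Sigma)=-K^2(2g-2+n)$, so
$$b_1(\Sigma)-b_1(C)=(K^2-1)(2g-2+n).$$

Up to signs, $\Phi$ is thus an injective homomorphism between complex tori of the same dimension. It is therefore an isomorphism. The character lattice of its source is $\ker(H_1(\Sigma;\Z)\to H_1(C;\Z))$, so the cycles that give the coordinates form a basis of this lattice.
\end{proof}

\appendix
\section{Results on WKB networks}\label{app}

This appendix proves the general facts about networks that were used above. The first two are versions of standard arguments, see \cite{GMN13,Kuw,CN}.

\subsection{Generic curves and multiplicities}

\begin{lemma}\label{lem:dense}
Generic curves are dense in $\cU$.
\end{lemma}
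\begin{proof}
At each point of $C$, evaluation of $(q_2,\dots,q_K)$ maps $\cH$ onto $\C^{K-1}$. By Sard's theorem, the discriminant of almost every curve has simple zeros. Such a curve in $\cU$ is connected over a block, so its monodromy group is $S_K$.

We show that it becomes generic after replacing $\la$ by $e^{-i\vartheta}\la$, for all but countably many $\vartheta$. In (P) we also rotate $z$, so as to stay in $\cH$. Condition (G1) involves countably many periods, so it excludes countably many $\vartheta$.

For (G2), work over a small disc without branch points. Let $M_1,M_2$ be integrals of $\la$ along paths between two different pairs of sheets, viewed as holomorphic functions on the disc. There are countably many choices. The ratio $M_1/M_2$ is not constant. Otherwise the $\la_p$ would satisfy a non-trivial linear relation with coefficients of sum zero, and monodromy would force them all to be equal. So $M_1/M_2$ is real only on countably many analytic arcs. On each of them, $e^{-i\vartheta}M_1$ is real along a subarc for at most one $\vartheta$ modulo $\pi$.
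\end{proof}

\begin{lemma}\label{lem:nab}
For a generic curve with proper network, there are integer multiplicities, independent of $\cL$, such that the reglued local system extends over $C$. The resulting gluing matrices are unique.
\end{lemma}
\begin{proof}
Triviality of the monodromy around a branch point fixes the multiplicities $\pm1$ of its primary walls; this is the rank two computation of \cite{GMN13,HN}. Around any other point $z$, expand the product of the gluing matrices. The linear terms of walls passing through $z$ cancel. Each non-linear term is a concatenation of solitons at $z$. By (G1) it has no closed sub-concatenation, so it is the soliton of a wall born at $z$.

For each soliton class of mass $m$ at $z$, triviality of the monodromy thus gives one equation. It expresses the signed sum of the multiplicities of the walls born at $z$ in that class as an integer polynomial in the multiplicities of walls born with mass less than $m$. By properness, finitely many walls are born below any given mass. So the equations can be solved by induction, and they determine these sums.
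\end{proof}

\subsection{Finiteness in a block}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
We consider only trees in $N$. By \eqref{eq:mass} their mass is bounded. By (G2) and induction, only finitely many walls have such a tree with a given number of leaves. So it suffices to bound the number of leaves.

At each branch point choose a coordinate disc in which the primary walls are straight rays, with directions $e_1,e_2,e_3$ at angles of $120^\circ$. A tree inside this disc is a single primary segment. A tree that meets both the boundary and the concentric disc of half the radius has mass at least some $m_0>0$. Choose a smaller concentric disc $D_2$ on which:
\begin{itemize}
\item[-] $|F_p-F_q|<cm_0$ for the colliding sheets;
\item[-] the direction of any other type varies by less than $30^\circ$, even when the colliding sheets are exchanged.
\end{itemize}
By \eqref{eq:mass}, the only walls in $D_2$ whose type is the colliding pair are the three rays.

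Let $D_1\subset D_2$ have half the radius. Call a leaf \emph{short} if its edge lies in one of the discs $D_1$. The other leaves have mass bounded below, so their number is bounded. Two short leaves never merge with each other. Deleting the short leaves therefore gives a tree with a bounded number of edges, each a concatenation of wall segments. By the mass bound, each edge makes a bounded number of passages through the discs $D_2$ that reach $D_1$. It remains to show that one passage absorbs at most two short leaves.

An absorption changes the type only by exchanging the colliding sheets. So the direction of the passage varies by less than $30^\circ$. The displacement from ray $i$ to a different ray $j$ lies in the cone spanned by $-e_i$ and $e_j$. For $i\neq j\neq k$, the cones for $(i,j)$ and $(j,k)$ are at least $60^\circ$ apart. Hence the passage meets at most two rays, and it does not return to the first after meeting the second. In particular it does not wind around the branch point. After it absorbs a ray of type $(p,q)$, its type is $(p',q)$ or $(p,p')$, and neither can be composed with $(p,q)$ again. So each of the two rays is absorbed at most once.
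\end{proof}

\end{document}
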